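# THE CRITICAL WIDTH OF A CONFINED ARRAY OF COUNTER-ROTATING VORTICES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Mallier-Maslowe vortex street between impermeable walls, where it becomes an exact elliptic-function solution of the Euler equation. For every vorticity concentration and every number of vortices, we determine the exact width at which the street first loses linear stability. For a pair of vortices this width is also the threshold of nonlinear stability, and for longer streets we prove nonlinear stability over long times. With vortices spaced by $\pi$, the critical half-width always exceeds 2, whereas the earlier energy-Casimir estimate tends to zero as the vortices concentrate. For the infinite street the threshold is given by a single quadrature, which joins the known stability limits of sinusoidal cells and of point vortices.

## I. INTRODUCTION

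A row of vortices of alternating sign is one of the simplest coherent structures of two-dimensional flow. Tabeling, Perrin and Fauve [1] produced such a row by electromagnetic forcing of a shallow layer of electrolyte. They saw it tilt and then reorganize as the forcing increased.

Dauxois, Fauve and Tuckerman [2] modelled this row by the Mallier-Maslowe solution [3], whose parameter $\varepsilon\in(0,1)$ measures the concentration of vorticity. For a box of length $2\pi N$ and width $2\ell$, they obtained the sufficient condition for nonlinear stability

$$\frac{\pi^2}{\ell^2}+\frac1{N^2}>\frac{1+6\varepsilon^2+\varepsilon^4}{1-\varepsilon^2}.\tag{1}$$

This condition leaves the true critical width open. It is only sufficient, and the width it allows vanishes as $\varepsilon\to1$. Its left-hand side stands for the lowest Dirichlet eigenvalue of the box, which is in fact four times smaller. With that correction, (1) never allows more than $\ell=\pi/\sqrt3\approx1.81$. Moreover, the Mallier-Maslowe flow crosses the lines $y=\pm\ell$, so in a closed box it must be replaced by its counterpart tangent to the walls.

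Later studies of this street and of its doubly periodic relatives were numerical [4,5]. Rigorous results exist for the co-rotating Kelvin-Stuart vortices [6] and for the Taylor-Green flow on a torus [7]. For confined counter-rotating vortices, the closest results concern the two extremes of concentration. Wang [8] proved nonlinear stability of sinusoidal cells in a periodic channel whose width is at most $\sqrt3/2$ times its period. Rosenhead [9] found that a street of point vortices is linearly stable once its period exceeds $1.419$ times the channel width. Wang and Zuo [10] constructed stable flows with sufficiently concentrated vorticity of both signs.

Here we find the critical width for all $\varepsilon$. Consider $M\ge2$ vortices in a box $D$ of length $M\pi$ and width $2\ell$, so that $M=2N$ in (1). Let $\xi$ be the vorticity perturbation and $\|\xi\|$ its $L^2$ norm. Section II defines explicit functions of $\varepsilon$,

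$$2<\ell_\infty<\dots<\ell_3<\ell_2<\ell_*,\tag{2}$$

for which we prove the following.

(i) **If $\ell<\ell_M$, the street is stable.** Every solution of the linearized equation obeys $\|\xi(t)\|\le{\rm const}\,\|\xi(0)\|$ for all time. The same bound holds for the full Euler equation when $\xi(0)$ is bounded and has small norm. It then holds for all time if $M=2$, and for $t\le{\rm const}\,\|\xi(0)\|^{-\nu}$, with any $\nu<2$, if $M\ge3$.

(ii) **If $\ell_M<\ell\le\ell_*$, the street is unstable.** There is an exponentially growing mode. For $M=2$ the flow is also nonlinearly unstable in the same norm.

(iii) **In an infinite channel the threshold is $\ell_\infty$.** If $\ell\le\ell_\infty$, there is no exponentially growing mode of any period $2\pi N$. If $\ell>\ell_\infty$ there is one, except possibly for a discrete set of widths larger than $\ell_*$.

The general tools are known: additional Casimirs [11], and the theory of separable Hamiltonian systems [12], used as in [6]. The new step is to determine the sign of the constrained second variation at every amplitude.

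The paper proceeds as follows. Section II presents the flow and the critical widths, and section III analyzes the second variation. Section IV proves (i), and section V proves (ii) and (iii). Section VI evaluates the limiting cases and returns to the experiment.

## II. INVISCID FLOW BETWEEN WALLS

### A. The confined street

The vorticity $\omega=-\nabla^2\psi$ is transported by the velocity $\mathbf U=(\psi_y,-\psi_x)$, and $\psi=0$ on the walls. For $A,B>0$, define increasing functions $X(x)$ and $Y(y)$, vanishing at the origin, by

$$X'^2=A+\varepsilon^2B\cos^2X,\qquad Y'^2=B+\varepsilon^2A\cos^2Y.$$

The flow we study is

$$\psi_0=2\,{\rm arctanh}\,z,\qquad z=\varepsilon\cos X\cos Y.\tag{3}$$

Separated solutions of this type are classical [13]. For $A=1$ and $B=0$ we have $z=\varepsilon\cos x/\cosh\varepsilon y$, which is the Mallier-Maslowe flow up to sign. We write

$$p=A-\varepsilon^2B,\quad q=B-\varepsilon^2A,\quad c=\varepsilon\sqrt{AB},\quad a^2=p+q,\quad b=B/A,$$

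and $S=\sinh\psi_0$, $C=\cosh\psi_0=(1+z^2)/(1-z^2)$.

To verify that (3) is steady, put $P=X'\tan X$ and $\tilde P=Y'\tan Y$, so that $\nabla\psi_0=-S(P,\tilde P)$. We have

$$P^2+p=A\sec^2X-\varepsilon^2B\cos^2X,\qquad P'=A\sec^2X+\varepsilon^2B\cos^2X=\sqrt{(P^2+p)^2+4c^2},\tag{4}$$

and similarly for $\tilde P$. Hence $P'+\tilde P'=C(P^2+\tilde P^2+a^2)$, which is the sinh-Poisson equation

$$\omega_0=-\nabla^2\psi_0=\tfrac12a^2\sinh2\psi_0.\tag{5}$$

One vortex fills the cell $|x|<d$, $|y|<\ell$, where $X(d)=Y(\ell)=\pi/2$. The box $D$ consists of $M$ cells in a row. The aspect ratio is

$$\frac\ell d=\int_0^{\pi/2}\frac{d\theta}{\sqrt{b+\varepsilon^2\cos^2\theta}}\bigg/\int_0^{\pi/2}\frac{d\theta}{\sqrt{1+\varepsilon^2b\cos^2\theta}}.\tag{6}$$

Its logarithmic derivative in $b$ is at most $\frac12[(b+\varepsilon^{-2})^{-1}-(b+\varepsilon^2)^{-1}]<0$, and it decreases from $\infty$ to $0$. Thus $\varepsilon$ and $\ell/d$ determine $b$.

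Multiplying $A$ and $B$ by a common factor only changes the unit of length. We use this freedom in the proofs, and quote all widths with $d=\pi/2$.

The speeds along the sides of the cell and along the wall are

$$k(y)=\psi_{0x}(-d,y)=2\varepsilon\sqrt A\cos Y,\qquad r(x)=-\psi_{0y}(x,\ell)=2\varepsilon\sqrt B\cos X.$$

They satisfy

$$k'^2=4c^2-qk^2-\tfrac14k^4,\qquad r'^2=4c^2-pr^2-\tfrac14r^4,\qquad z=\frac{rk}{4c}.\tag{7}$$

### B. The critical widths

The threshold depends on the lowest eigenvalue $\Lambda$ of the one-dimensional problem

$$\mathcal Rh\equiv-h''-k\int_0^ykh'\,dy=\Lambda h,\qquad h(0)=h(\ell)=0.\tag{8}$$

On the functions $s_j=\sin2jY$ the operator is tridiagonal:

$$\mathcal Rs_j=4j^2Bs_j+\varepsilon^2Aj\,[\alpha_j(s_{j+1}+s_j)+\alpha_{j-1}(s_j+s_{j-1})],\qquad\alpha_j=\frac{2j+1}2-\frac2{2j+1}.$$

It becomes symmetric when we write $h=\sum g_js_j/j$ and use the squared norm $\sum g_j^2/j$. Therefore, with $g_0=0$,

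$$\Lambda=\min_g\frac{4B\sum_{j\ge1}jg_j^2+\varepsilon^2A\sum_{j\ge0}\alpha_j(g_j+g_{j+1})^2}{\sum_{j\ge1}g_j^2/j}.\tag{9}$$

Integration by parts gives $\mathcal Rh=-h''-k^2h-k\int_0^y|k'|h$. So $\mathcal R$ plus a large constant has a compact, strongly positive inverse. By the Krein-Rutman theorem, $\Lambda$ is simple and its eigenfunction satisfies $h>0$ and $h'(\ell)<0$.

Set $\zeta=\Lambda-q$. By (7) and (8), the quantity $\Lambda kh+k'h'-(\zeta-k^2/2)\int_0^ykh'$ is constant, and it vanishes at $y=0$. Since $k'(\ell)=-2c$,

$$-2c\,h'(\ell)=\zeta\int_0^\ell kh'=\zeta\int_0^\ell|k'|h.\tag{10}$$

In particular $\zeta>0$.

If $\zeta\ge p$ we set $\kappa=0$. Otherwise we set $\sigma=\sqrt{p-\zeta}$, $\rho=\sqrt{\zeta^2+4c^2}$ and

$$\kappa=1-\frac2\pi\int_0^{\pi/2}\frac{\rho\,d\theta}{\sqrt{(p+\sigma^2\tan^2\theta)^2+4c^2}}.\tag{11}$$

The widths in (2) are defined by

$$\boxed{\ \ell_M:\ \kappa=\frac1M,\qquad\ell_\infty:\ \zeta=p,\qquad\ell_*:\ b=b_*\equiv\frac1{4(1+\varepsilon^2)^2}.\ }\tag{12}$$

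We now check that they exist, are unique and are ordered as stated. Fix $\varepsilon$, take $A=1$ and increase $b$. Then $c$ increases, $p$ decreases and eventually becomes negative, and by (9) both $\Lambda$ and $\zeta$ increase. So the integrand in (11) increases. Hence $\kappa$ is a continuous function of $\ell$, strictly increasing wherever it is positive.

It remains to show that $\kappa>1/2$ at $b=b_*$. Put $s=\varepsilon^2b_*\le1/16$, so that $p=1-s$ and $c^2=s$. Keeping only $g_1$ in (9) gives

$$\zeta\le3b_*+\frac{\varepsilon^2}3=\frac34-\frac s3(14+\varepsilon^2-4\varepsilon^4)\le\frac34-3s.$$

It follows that $\sigma^2p\ge(\frac14+2s)(1-s)\ge\frac14$, and that $4\rho^2\le\frac94-2s+36s^2<(\frac32+s)^2$. By the Cauchy-Schwarz inequality, the square root in (11) is at least $1+s+p\sigma^2\tan^2\theta/(1+s)$. Integrating,

$$1-\kappa\le\frac\rho{1+s+\sigma\sqrt p}<\frac12.$$

This proves (2), apart from the bound $\ell_\infty>2$, which is obtained in section VI.

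## III. THE SECOND VARIATION

Let $V=a^2\cosh2\psi_0$, and let $\mathcal G$ be the Dirichlet inverse of $-\nabla^2$. The second variation of the energy-Casimir functional and its companion form for stream functions are

$$\mathcal E(\xi)=\int\Big(\frac{\xi^2}V-\xi\,\mathcal G\xi\Big),\qquad Q(\phi)=\int\big(|\nabla\phi|^2-V\phi^2\big).$$

They have the same numbers of negative and null directions, because both are diagonalized by the problem $-\nabla^2\phi=\mu V\phi$. Since $Q(\psi_0)<0$, neither is positive at any width, and constraints will be needed. Perturbations that are odd and even in $y$ decouple in both forms.

### A. Explicit solutions

Write $L=-\nabla^2-V$. Let $\Omega=(0,d)\times(0,\ell)$ be a quarter cell and $\Omega_h=(-d,d)\times(0,\ell)$ a half cell. The functions $-\psi_{0x}$ and $-\psi_{0y}$ solve $L\phi=0$ and are positive in $\Omega$ and $\Omega_h$ respectively. This gives two facts.

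(a) For functions on $\Omega$ vanishing on $x=0$ and $y=\ell$, the ground state is $\psi_{0x}$. Hence $Q\ge0$, with equality only for its multiples. In particular, $Q$ is positive definite if the functions also vanish on $y=0$.

(b) $Q$ is positive definite on $H_0^1(\Omega_h)$, because $\psi_{0y}$ does not vanish on the wall. So $L$ obeys the maximum principle in $\Omega_h$.

Further solutions come from the Lax pair of (5), in the moving-frame form familiar from surfaces of constant mean curvature [14]. For complex $\sigma,\tau$ with $\sigma^2+\tau^2=a^2$, consider

$$\begin{aligned}n_x&=\sigma Cu-\tau Sv,&u_x&=-\sigma Cn-\psi_{0y}v,&v_x&=\tau Sn+\psi_{0y}u,\\ n_y&=\tau Cu+\sigma Sv,&u_y&=-\tau Cn+\psi_{0x}v,&v_y&=-\sigma Sn-\psi_{0x}u.\end{aligned}\tag{13}$$

Cross-differentiation shows that the compatibility condition is (5). It also gives $\nabla^2n=-a^2(C^2+S^2)n$, that is, $Ln=0$.

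Take first $\sigma=0$ and $\tau=a$. On $x=0$ we may set $v=0$, and then $(n,u)$ rotates through the angle $a\int_0^yC(0,y)\,dy$. Let $n_c$ and $n_s$ be the solutions equal on $x=0$ to the cosine and sine of this angle. Both are even in $x$, while $n_c$ is even and $n_s$ is odd in $y$.

The derivative $n_x=-aSv$ vanishes on the whole boundary of the cell. So both solutions satisfy the Neumann condition on the sides and are constant on the wall $y=\ell$. Their wall values are $\cos\Theta$ and $\sin\Theta$, where

$$\Theta=a\int_0^\ell C(0,y)\,dy=\sqrt{1-\varepsilon^2}\int_0^{\pi/2}\frac{1+T}{1-T}\sqrt{\frac{1+b}{b+T}}\,dY,\qquad T=\varepsilon^2\cos^2Y.\tag{14}$$

We have $\sqrt{1-\varepsilon^2}\int_0^{\pi/2}dY/(1-T)=\pi/2$, so $\Theta>\pi/2$. The identity

$$(1+b)(1+T)^2-4(b+T)=(1-T)\,[1-T-b(3+T)]$$

shows in the same way that $\Theta<\pi$ for $b\ge1/3$.

### B. Odd perturbations

**Narrow boxes.** By (13), the trace of $n_s$ on $x=-d$ is a nonzero solution of $\mathcal Rh=a^2h$ with $h(0)=0$. Such a solution is unique up to a factor. Hence $a^2$ is an eigenvalue of (8) exactly when $\sin\Theta=0$.

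Now $\Lambda-a^2=\zeta-p$ is positive for $\ell<\ell_\infty$ and zero at $\ell_\infty$. Since $\Theta<\pi$ for small $\ell$, continuity gives

$$\Theta<\pi\ \text{ for }\ell<\ell_\infty,\qquad\Theta=\pi\ \text{ at }\ell=\ell_\infty.\tag{15}$$

For $\ell\le\ell_\infty$, therefore, $n_s\ge0$ on the sides $x=0$, $y=0$ and $y=\ell$ of $\Omega$. By (a), its negative part vanishes. Continued by even reflection, $n_s$ is a positive solution in the whole strip $0<y<\ell$. Hence $Q$ is positive definite on odd functions in every box, and nonnegative on odd functions of every period $2\pi N$.

**Wider boxes.** Let $\ell>\ell_\infty$. In (13) take $\sigma=\sqrt{p-\zeta}$ and $\tau=\sqrt\Lambda$, which may be imaginary. Suppose first that $\Lambda\neq0$. With $h$ extended as an odd function, there is a solution satisfying

$$(n,\tau u,\tau v)=\Big(h,\ h',\ -\int_0^ykh'\Big)\qquad\text{on }x=-d.$$

Let $\bar n$ be the part of $n$ that is odd in $y$. On $x=-d$ we have $\bar n=h$. We also have $\bar n_x=0$ there, because $n_x=\sigma u$ is even in $y$.

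Along the upper wall, (13) reduces to the real system

$$n'=\sigma u,\qquad u'=-\sigma n+rv,\qquad v'=-ru.\tag{16}$$

On the lower wall, $(n,u,-v)$ obeys the same system with the same initial value. Hence $n$ and $u$ agree on the two walls, and $\bar n=0$ there.

On $x=d$, the triple $(n,u,-v)$ obeys the same equations in $y$ as $(n,u,v)$ does on $x=-d$. Its part with parities (odd, even, odd) is determined by $u(d,0)$. So $\bar n(d,y)=\mu h(y)$, with $\mu=u(d,\ell)/u(-d,\ell)$.

We compute $\mu$ from (16). By (10), we may use the solution $Z=(n,u,v)$ with $Z(-d)=(0,\zeta,2c)$. By (7), a second solution is

$$W=(\sigma r,\ r',\ -\zeta-r^2/2).$$

Since (16) generates rotations, a third is $\tilde Z=(\tilde n,\tilde u,\tilde v)=W\times Z/\rho$. The three vectors are orthogonal and have length $\rho$. Consequently

$$v^2+\tilde v^2=\sigma^2r^2+r'^2,\qquad v\tilde v'-\tilde vv'=r(u\tilde v-v\tilde u)=\rho\sigma r^2.$$

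Thus $v+i\tilde v$ starts at $2c$, ends with modulus $2c$, and turns at the rate $\rho\sigma/(\sigma^2+P^2)$. Substituting $P=\sigma\tan\theta$ and using (4), we find that the total angle is $\pi(1-\kappa)$. So $v(d)=-2c\cos\pi\kappa$. Orthogonality to $W(d)=(0,-2c,-\zeta)$ gives $u(d)=\zeta\cos\pi\kappa$, and hence $\mu=\cos\pi\kappa$.

Let $n_\pm$ solve $Ln_\pm=0$ in $\Omega_h$, with boundary value $h$ on $x=\pm d$ and zero elsewhere. By (b) they are positive, and $\bar n=n_-+\mu n_+$. Therefore

$$\partial_xn_-(-d,y)=-\cos(\pi\kappa)\,\partial_xn_+(-d,y),\tag{17}$$

where $\partial_xn_+(-d,y)>0$ by Hopf's lemma. As $\Lambda$ vanishes for at most one $b$, (17) holds there too by continuity.

Number the vertical cell boundaries $x_0,\dots,x_M$ and put $\beta_i=\sin(i\pi/M)$. Between $x_i$ and $x_{i+1}$, define $\phi=\beta_in_-+\beta_{i+1}n_+$. This function is positive in the upper half of $D$ and vanishes on its boundary. From (17) and its mirror image,

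$$L\phi=2\Big(\cos\pi\kappa-\cos\frac\pi M\Big)\,\partial_xn_+(-d,y)\sum_{i=1}^{M-1}\beta_i\,\delta(x-x_i).$$

Pair this with the positive ground state of the half box. The lowest eigenvalue then has the sign of $\cos\pi\kappa-\cos(\pi/M)$. We have proved:

$$\textit{On odd functions, }Q\textit{ is positive definite if }\ell<\ell_M\textit{ and has a negative direction if }\ell>\ell_M.\tag{18}$$

### C. Even perturbations

Throughout this subsection $\ell\le\ell_*$, that is, $b\ge b_*$. We show that one constraint per vortex makes the even part positive. By (a), the issue is the part that is also even about the centre of a cell. We therefore work in

$$\mathcal X=\{\phi\in H^1(\Omega):\ \phi=0\text{ on }y=\ell\}.$$

**A bound on $\Theta$.** The condition $b\ge b_*$ implies $b(b+\varepsilon^2)\ge1/16$. Gauss's formula and the fact that the arithmetic-geometric mean exceeds the geometric mean give

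$$\ell\sqrt A\le\tfrac\pi2[b(b+\varepsilon^2)]^{-1/4}\le\pi.\tag{19}$$

Also $\ell\sqrt B\le\pi/2$, so $a\ell\le\frac{\sqrt5\pi}2\sqrt{1-\varepsilon^2}$. Using $b+T\ge(1+b)T$ in (14),

$$\Theta-a\ell\le\sqrt{1-\varepsilon^2}\int_0^{\pi/2}\frac{2\sqrt T}{1-T}\,dY=2\arcsin\varepsilon.$$

Maximizing the sum over $\varepsilon$ gives

$$\frac\pi2<\Theta\le\sqrt{\frac{5\pi^2}4-4}+2\arcsin\frac4{\sqrt5\,\pi}<4.1.\tag{20}$$

Hence $\cos\Theta\neq0$ and $\tan\Theta<1.43$.

**On $\mathcal X$, the form $Q$ has exactly one negative direction and no kernel.** We use a nodal argument of the kind found in [15]. Suppose that $\phi_0\ne0$ lies in the kernel. Extend it evenly to the cell and put $\phi=\phi_0-\phi_0(0,0)\,n_c$. This analytic solution is constant on the walls and satisfies the Neumann condition on the sides. It is not identically zero, because $\cos\Theta\neq0$.

At the origin $\phi$ vanishes. Its leading Taylor term is harmonic and even in both variables, so after a normalization it is ${\rm Re}\,(x+iy)^{2j}$ with $j\ge1$. Let $\mathcal N$ be the component of $\{\phi>0\}$ containing the small positive values on the $x$-axis.

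The set $\mathcal N$ must meet the line $x=0$. Otherwise $\phi1_{\mathcal N}$ vanishes on that line. It also vanishes on the walls, since a nonzero wall value puts a strip along each wall inside a nodal domain that crosses $x=0$. As $Q(\phi1_{\mathcal N})=0$, fact (a) and analyticity make $\phi$ a multiple of $\psi_{0x}$, which has the wrong parity.

Join the positive $x$-axis to $x=0$ by a path in $\mathcal N$, and fold it into the first quadrant. This path, its mirror image and a segment of the $x$-axis form a loop in $y\ge0$ on which $\phi\ge0$. The loop winds once around a small upper half-disc at the origin, and $\phi$ takes negative values in that half-disc. So it encloses a component of $\{\phi<0\}$. The restriction of $\phi$ to this component lies in $H_0^1(\Omega_h)$ and has $Q=0$, contradicting (b).

The number of negative directions is therefore constant on the connected parameter set $b\ge b_*(\varepsilon)$. For $A=B=1$ and $\varepsilon\to0$ the eigenvalues are $4i^2+(2j+1)^2-2$ with $i,j\ge0$. Exactly one of them is negative.

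**Two solvable constraints.** Let $F_1=1$ and $F_2=\tanh2\psi_0$. The solutions of $Lw_j=VF_j$ that vanish on the wall and satisfy Neumann conditions on the other sides of $\Omega$ are

$$w_1=\frac{n_c}{\cos\Theta}-1,\qquad w_2=2a^2\,\partial_p\psi_0.$$

Here $\partial_p$ is taken in (7) at fixed $c$ and $q$. This leaves $k$ and $\ell$ unchanged, so $w_2=0$ on the wall. The Neumann condition at $x=d$ follows by differentiating $\psi_{0x}(d,y)=-k(y)$ and using $\psi_{0xx}(d,y)=0$.

As in the theory of solitary waves [16], we need a negative direction of the symmetric matrix

$$\Gamma_{ij}=\int_\Omega VF_i(w_j+F_j).$$

Let $\langle\cdot\rangle$ denote the mean over $\Omega$, and put

$$R=A+\varepsilon^2B=\sqrt{p^2+4c^2},\qquad m=\frac{\varepsilon^2B}R,\qquad m'=1-m,$$

$$\gamma=1-2m\langle\sin^2X\rangle=\frac{2E}K-1,\qquad\eta=\varepsilon^2\langle\cos^2Y\rangle.$$

Here $K$ and $E$ are the complete elliptic integrals of parameter $m$. We have

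$$d=\frac K{\sqrt R},\qquad\int_0^xr=2\arcsin(\sqrt m\sin X),\qquad\int_0^dr^2=4\sqrt R\,(E-m'K),$$

together with $\partial_pR=1-2m$ and $\partial_pm=-2mm'/R$.

The entries $\Gamma_{1j}$ are wall fluxes: $\Gamma_{1j}=-\int_0^d\partial_yw_j(x,\ell)\,dx$. By (13), on the wall $\partial_yn_c=-a\sin\Theta\cos\int_0^xr$. Therefore

$$\Gamma_{11}=ad\,\gamma\tan\Theta,\qquad\Gamma_{12}=2a^2\,\partial_p\!\int_0^dr=-\frac{4a^2c}{R^2}.\tag{21}$$

For the last entry, Pohozaev's identity gives

$$I\equiv a^2\int_\Omega(\cosh2\psi_0-1)=d\int_0^\ell k^2+\ell\int_0^dr^2.$$

We also have $\int VF_2w_2=a^2\partial_pI-I$ and $\int VF_2^2=I+a^2\int(1-{\rm sech}\,2\psi_0)$. The standard derivatives of $K$ and $E$ give

$$\partial_pd=-\frac{\gamma d}{2R},\qquad\partial_p\!\int_0^dr^2=d\,[(1-2m)\gamma-1].$$

Combining these,

$$\Gamma_{22}=a^2d\,\ell\,\Delta,\qquad\Delta=\gamma\,(1-2m-2m'\eta)-\langle{\rm sech}\,2\psi_0\rangle.\tag{22}$$

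**The matrix $\Gamma$ has a negative direction.** Since $\Gamma_{12}\ne0$, this is immediate if a diagonal entry is nonpositive. We use

$$1-{\rm sech}\,2\psi_0=\frac{8z^2}{1+6z^2+z^4}\le\frac{8z^2}{1+6z^2}\le2z.\tag{23}$$

The weights $1/X'$ and $1/Y'$ increase across $\Omega$. So Chebyshev's integral inequality gives $\langle\cos^2X\rangle\le\frac12$, $\langle\cos^2Y\rangle\le\frac12$ and $\langle\cos Y\rangle\le2/\pi$.

Suppose that $\gamma\le0$. The bracket in (22) is at least $-1$, and $\langle\cos X\rangle\le\pi/(2K)$. Hence $\Delta\le2\langle z\rangle-2E/K\le2(1-E)/K<0$.

There remains the case $\gamma>0$, $\Delta>0$, which forces $m<1/2$. Here $\gamma\le m'$ and $\langle z^2\rangle\le\eta/2$. Jensen's inequality, applied to the middle bound in (23) as a function of $z^2$, gives

$$\Delta\le2m'^2(1-\eta)-m'-\frac{1-\eta}{1+3\eta}.\tag{24}$$

We draw two consequences. First, $b\ge b_*$ and $2\eta\le\varepsilon^2$ imply

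$$\frac1{m'^2}\ge1+2\varepsilon^2b\ge1+\frac\eta{(1+2\eta)^2}\ge\frac{(1-\eta)(1+3\eta)}{1+\eta}.$$

Inserting this in (24) yields $\Delta\le m$.

Second, maximizing (24) over $\eta$ yields

$$3\Delta\le8m'^2-(3+4\sqrt2)\,m'+1.$$

The right-hand side is negative for $\frac12\le m'\le0.95$, so $m'>0.95$. Then $\varepsilon^2b_*\le\varepsilon^2b<1/19$, which gives $\varepsilon^2<0.432$ and $b\ge b_*>0.12$.

Choose units with $R=1$, so that $A=m'$, $c^2=mm'$ and $d=K$. Then $a^2=(1-\varepsilon^2)(1+b)m'>0.777^2$, and $\ell<3.224$ by (19). Also $d^2\gamma=K(2E-K)\le E^2\le\pi^2/4$. From (20)–(22),

$$\frac{\Gamma_{11}\Gamma_{22}}{\Gamma_{12}^2}=\frac{d^2\gamma\,\ell\,\Delta\tan\Theta}{16\,a\,mm'}<\frac{2.468\times3.224\times1.43}{16\times0.777\times0.95}<0.97.$$

So $\det\Gamma<0$ in this case, and the claim follows.

**Positivity.** We have found a combination $F$ of $F_1$ and $F_2$, with corresponding $w$, such that $Q(w)=\int VFw<-\int VF^2$. Decompose $\phi\in\mathcal X$ as $\alpha w+\phi_\perp$, where $\phi_\perp$ is $Q$-orthogonal to $w$. The form $Q$ is positive definite on such $\phi_\perp$, because it has one negative direction and no kernel. Since $\int VF\phi=\alpha Q(w)$, for $\phi\neq0$ we obtain

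$$\int_\Omega|\nabla\phi|^2-\min_{s\in\mathbb R}\int_\Omega V(\phi-sF)^2=Q(\phi_\perp)+\alpha^2Q(w)\Big(1+\frac{Q(w)}{\int VF^2}\Big)>0.\tag{25}$$

Regard $F$ as a function of $|\psi_0|$, and define

$$Q_F(\phi)=\int_D|\nabla\phi|^2-\sum_{i=1}^M\min_{s_i}\int_{{\rm cell}\ i}V(\phi-s_iF)^2.$$

Let $\phi$ be even in $y$, and split it in each cell into parts even and odd about the centre. By (25) and (a), $Q_F(\phi)\ge0$. Equality requires $\phi$ to be a multiple of $\psi_{0x}$ in each cell. Continuity makes these multiples equal, and the end walls make them zero. Thus:

$$\textit{For }\ell\le\ell_*,\ Q_F\textit{ is positive definite on even functions in every box.}\tag{26}$$

On odd functions, $Q_F=Q$.

## IV. NONLINEAR STABILITY OF THE CONFINED VORTICES

Suppose that $\int_{{\rm cell}\ i}F\xi=0$ for every $i$, and let $\phi=\mathcal G\xi$. With the minimizing $s_i$,

$$\mathcal E(\xi)=\sum_i\int_{{\rm cell}\ i}\frac{[\xi-V(\phi-s_iF)]^2}V+Q_F(\phi).\tag{27}$$

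Let $\ell<\ell_M$. By (18) and (26), $\mathcal E$ is positive on these $\xi$. Since $\mathcal G$ is compact, the form

$$\mathcal E(\xi)+C_0\sum_i\Big(\int_{{\rm cell}\ i}F\xi\Big)^2\tag{28}$$

is equivalent to $\|\xi\|^2$ on all of $L^2(D)$ when $C_0$ is large.

The linearized equation is

$$\xi_t=\mathcal J\mathcal L\xi,\qquad\mathcal J=-V\,\mathbf U_0\cdot\nabla,\qquad\mathcal L=V^{-1}-\mathcal G,\tag{29}$$

with $\mathcal J$ skew-adjoint. It conserves each term of (28), which proves the linear part of (i).

For the full equation we take bounded initial vorticity. Odd reflection to a torus gives a unique global Yudovich solution, which conserves energy and Casimirs and is continuous in $L^2$. As in [2], choose $\Phi$ with $\Phi'(\omega_0)=\psi_0$, and continue it as a $C^2$ function with constant $\Phi''$ outside the range of $\omega_0$. Then $H=\int[\Phi(\omega)-\frac12\omega\,\mathcal G\omega]$ is conserved, and

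$$\delta H\equiv H(\omega_0+\xi)-H(\omega_0)=\tfrac12\int\big(w_\xi\,\xi^2-\xi\,\mathcal G\xi\big).$$

The weight $w_\xi=2\int_0^1(1-s)\,\Phi''(\omega_0+s\xi)\,ds$ lies between two positive constants.

Let $\mathcal C_i$ be finitely many functionals, differentiable at $\omega_0$, such that $\mathcal E$ is positive definite on the common kernel of their derivatives. Then, for small $\|\xi\|$,

$$\|\xi\|^2\le C_1\Big(|\delta H|+\sum_i(\delta\mathcal C_i)^2\Big).\tag{30}$$

Indeed, if (30) fails, there are $\xi_j\to0$ for which the bracket is $o(\|\xi_j\|^2)$. Along a subsequence, $\xi_j/\|\xi_j\|$ converges weakly to some $\hat\xi$ in the common kernel, and $w_{\xi_j}\to1/V$ almost everywhere. Compactness of $\mathcal G$ and the lower bound on the weight give $\int\hat\xi\,\mathcal G\hat\xi>0$, so $\hat\xi\neq0$. Weak lower semicontinuity gives $\mathcal E(\hat\xi)\le0$, a contradiction.

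To construct the $\mathcal C_i$, change $F$ slightly in $L^2$ so that it is smooth and vanishes where $|\omega_0|\le2\omega_1$, for some small $\omega_1>0$. The form (28) remains coercive. Choose a smooth $\Psi$, bounded with its derivatives, which vanishes on $(-\infty,2\omega_1]$ and satisfies $\Psi'(|\omega_0|)=F$.

For $M=2$, take the two Casimirs $\int\Psi(\pm\omega)$. Their derivatives at $\omega_0$ are the two cell constraints, up to sign. The bracket in (30) is conserved and is $O(\|\xi(0)\|^2)$. By continuity in time,

$$\|\xi(t)\|\le C_2\|\xi(0)\|\qquad\text{for all }t.\tag{31}$$

For $M\ge3$, take $\mathcal C_i=\int\chi_i\Psi(\pm\omega)$, with the sign of vortex $i$. The cutoff $\chi_i$ vanishes outside cell $i$. Inside, it is a smooth function of $\omega_0$ that vanishes near the boundary and equals 1 where $|\omega_0|\ge\omega_1$. Since $\mathbf U_0\cdot\nabla\chi_i=0$,

$$\frac{d\mathcal C_i}{dt}=\int\Psi(\pm\omega)\,(\mathbf U-\mathbf U_0)\cdot\nabla\chi_i.$$

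The integrand is supported where $|\xi|\ge\omega_1$, a set of area at most $\|\xi\|^2/\omega_1^2$. Every $L^s$ norm of $\mathbf U-\mathbf U_0$ with $s<\infty$ is $O(\|\xi\|)$. Hölder's inequality gives $d\mathcal C_i/dt=O(\|\xi\|^{1+\nu})$ for any $\nu<2$. So (30) maintains (31) for $t\le{\rm const}\,\|\xi(0)\|^{-\nu}$. This completes the proof of (i).

## V. INSTABILITY BEYOND THE CRITICAL WIDTH

### A. Growing modes

We use the following form of a theorem of Lin and Zeng [12, Theorem 2.1]. Consider (29) on a space $\mathcal Z_1\oplus\mathcal Z_2$ whose summands are exchanged by $\mathcal J$ and are orthogonal for $\mathcal E$. Assume that $\mathcal E$ is bounded, coercive on a subspace of finite codimension, and nonnegative on $\mathcal Z_2$. Then the stable and unstable subspaces are spanned by eigenvectors with real eigenvalues. The dimension of each equals the number of negative directions of $\mathcal E$ on the closure of $\mathcal J\mathcal L\mathcal Z_2$. The form $\mathcal E$ vanishes on each of them and is nondegenerate on their sum.

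We work in the invariant space $\mathcal Z=(\ker\mathcal J)^\perp$, on which $\mathcal J$ has dense range. The kernel consists of the functions constant on each closed streamline, and these are even in $y$. So $\mathcal Z$ contains all odd functions, and its elements satisfy the cell constraints.

Take for $\mathcal Z_1$ and $\mathcal Z_2$ the odd and even parts of $\mathcal Z$. For $\ell\le\ell_*$, (26) and (27) make $\mathcal E$ coercive on $\mathcal Z_2$. Hence $\mathcal J\mathcal L\mathcal Z_2$ is dense in $\mathcal Z_1$. By (18), there is a growing mode when $\ell_M<\ell\le\ell_*$.

### B. Nonlinear instability of a pair

Let $M=2$ and $\ell_2<\ell\le\ell_*$. Split the functions odd in $y$ according to their parity about the line separating the two cells. The antisymmetric part is positive by (b). For the symmetric part, restrict to one cell and split about its centre. Fact (a) and the count in section III C show that $Q$ is positive definite on a subspace of codimension one.

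So, under the two Casimir constraints, $\mathcal E$ has exactly one negative direction and no kernel. Let $e_\pm$ be the eigenvectors with eigenvalues $\pm\lambda$, normalized by $\int e_+\mathcal Le_-=1$. Their span contains a negative direction, so $\mathcal E$ is positive definite on its $\mathcal E$-orthogonal complement. Hence (30) holds when we add the functionals $a_\pm=\int f_\pm\xi$, with $f_\pm=\mathcal Le_\mp$. As long as $\|\xi\|$ is small,

$$\|\xi\|\le C_3\big(\|\xi(0)\|+|a_+|+|a_-|\big).\tag{32}$$

The functions $f_\pm$ satisfy $-\mathcal L\mathcal Jf_\pm=\pm\lambda f_\pm$. By Friedrichs' lemma we can replace them by smooth functions within a distance $\delta$ in the graph norm of $\mathcal J$. Inequality (32) persists with a constant independent of small $\delta$, and the Euler equation gives

$$|\dot a_\pm\mp\lambda a_\pm|\le C_4\,\delta\,\|\xi\|+C(\delta)\|\xi\|^2.\tag{33}$$

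Start from an arbitrarily small positive multiple of a fixed smooth approximation of $e_+$. Then $|a_-(0)|<a_+(0)$ and $\|\xi(0)\|\le C_5a_+(0)$. In the region $a_+\ge\max(|a_-|,a_+(0))$, (32) gives $\|\xi\|\le C_6a_+$.

Choose $\delta$, and then $\delta_0$, so that the right-hand side of (33) is at most $\lambda a_+/2$ in this region while $\|\xi\|\le\delta_0$. The region is then invariant and $\dot a_+\ge\lambda a_+/2$. So $\|\xi\|$ reaches the fixed value $\delta_0$, which proves (ii).

### C. The infinite channel

We take perturbations of period $2\pi N$ that leave the flux unchanged, so that their stream function vanishes on both walls.

For $\ell\le\ell_\infty$, section III gives $\mathcal E\ge0$ on $\mathcal Z$, and there is no growing mode. For $\ell_\infty<\ell\le\ell_*$, choose $M>1/\kappa$ and extend the growing mode of the box by odd reflection.

For $\ell>\ell_*$, let $\mathcal T\subset\mathcal Z$ consist of the $\pi$-periodic perturbations that are even in $x$ and $y$. In the coordinates $(X,Y)$, with unknown $\xi/(X'Y')$, this space does not depend on $b$. On it, $\mathcal E$ is an analytic family of Fredholm forms, positive for $b\ge b_*$ by (25) and (27). By the analytic Fredholm theorem, it is nondegenerate outside a discrete set of $b$. Outside that set there are two cases.

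Suppose that $\mathcal E$ has a negative direction in $\mathcal T$. Take period $2\pi$, with $\mathcal Z_1$ even in both variables and $\mathcal Z_2$ odd in both. The form is coercive on $\mathcal Z_2$ by (a), so there is a growing mode.

Suppose instead that $\mathcal E$ is positive on $\mathcal T$. For $0\neq\phi\in\mathcal X$ with streamline average $\bar\phi$, put $\xi=V(\phi-\bar\phi)\in\mathcal T$. Then

$$\int\xi^2/V=\int\xi\phi\le\|\nabla\mathcal G\xi\|\,\|\nabla\phi\|,$$

and positivity of $\mathcal E$ gives $\int V(\phi-\bar\phi)^2<\int|\nabla\phi|^2$. This inequality replaces (25). It shows that, for every period, $\mathcal E\ge0$ on the part $\mathcal Z_2$ of $\mathcal Z$ even in $y$, with kernel spanned by $\partial_x\omega_0$.

The closure of $\mathcal J\mathcal L\mathcal Z_2$ thus has codimension at most one among the odd functions. A period containing two disjoint boxes with $M>1/\kappa$ has two negative odd directions by (18). So there is again a growing mode, and (iii) is proved.

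## VI. LIMITING CASES AND CONCLUSION

By (14) and (15), the critical width of the infinite street is given by the single condition

$$\boxed{\ a\int_0^{\ell}\cosh\psi_0(0,y)\,dy=\pi.\ }\tag{34}$$

**A uniform bound.** Since $\Theta<\pi$ for $b\ge1/3$, (6) gives

$$\ell_\infty>\frac{\sqrt3\,\pi}2\,\frac{J(3\varepsilon^2)}{J(\varepsilon^2/3)},\qquad J(s)=\int_0^{\pi/2}\frac{d\theta}{\sqrt{1+s\cos^2\theta}}.$$

The quantity $-sJ'/J$ equals $\frac12(1-E/K)$ at parameter $s/(1+s)$, and it increases with $s$. So the lower bound decreases with $\varepsilon$. Its value at $\varepsilon=1$ is $\frac\pi2K(\frac34)/K(\frac14)\approx2.009$, which completes the proof of (2).

**Weak vortices.** As $\varepsilon\to0$, we have $\Lambda\to4B$ and $\kappa\to\sqrt{1-3b}$ for $b<1/3$. Hence

$$\ell_M\to\frac{\sqrt3\,\pi}{2\sqrt{1-M^{-2}}}.$$

A pair of weak vortices thus loses stability when its box becomes square. For $M\to\infty$ we recover the ratio $\sqrt3/2$ of [8].

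**Concentrated vortices.** As $\varepsilon\to1$, dominated convergence in (14) gives, with $\bar m=1/(1+b)$,

$$\frac{\Theta-\pi}{\sqrt{1-\varepsilon^2}}\to\int_0^{\pi/2}\bigg(\frac{2-\sin^2Y}{\sqrt{1-\bar m\sin^2Y}}-2\bigg)\frac{dY}{\sin^2Y}=K(\bar m)-2E(\bar m).$$

The root of $K=2E$ is the classical value $\bar m\approx0.826$. So $\ell_\infty\to\frac\pi2K(\bar m)/K(1-\bar m)\approx2.214$. The ratio of period to width is then $1.419$, in agreement with Rosenhead's point-vortex value [9].

The collapse of the stable range in (1) as $\varepsilon\to1$ is therefore a feature of that estimate and not of the confined flow. Every box with $\ell\le2$ is stable in the sense of (i), whatever the concentration and the number of vortices.

At the threshold, the neutral stream function is odd in $y$ and has one sign in the upper half of the box. It moves neighbouring vortices towards opposite walls, so the first inviscid instability staggers the row. This differs from the tilting seen in the forced, viscous experiment [1], which the present theory does not describe.

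Three inviscid questions remain open here: the behaviour exactly at $\ell=\ell_M$, closed boxes wider than $\ell_*$, and nonlinear stability for all time when $M\ge3$.
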